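\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\AB}{\mathbf{A}^{2^\omega}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\: :\:}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Boolean powers and the Hilbert cube]{Automatic continuity for Boolean powers and for the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\AA$ be a countable ring with identity, a countable simple non-abelian Mal'cev algebra, or a separable unital $C^*$-algebra. We prove that every homomorphism from the automorphism group of the Boolean power $\AB$ to a separable topological group is continuous, and that this automorphism group has the small index property. No assumption is made on $\Aut\AA$. We obtain the same conclusions for the homeomorphism group of the Hilbert cube, and of every compact Hilbert cube manifold. Both results come from one criterion, which exploits the fact that these objects absorb arbitrarily small direct factors. We also show that, for a finitely generated simple non-abelian Mal'cev algebra $\AA$, the group $\Aut\AB$ has ample generics if and only if $\Aut\AA$ is locally finite.
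\end{abstract}

\maketitle

\section{Introduction}

A Polish group has \emph{automatic continuity} if all its homomorphisms to separable topological groups are continuous. It has the \emph{small index property} if all its subgroups of index less than $2^{\aleph_0}$ are open. Our main results are the following two theorems.

\begin{thm}\label{thm:BP}
Let $\AA$ be one of the following:
\begin{enumerate}
\item\label{it:ring} a countable ring with identity or a countable bounded lattice;
\item\label{it:simple} a countable simple non-abelian Mal'cev algebra;
\item\label{it:group} a finitely generated group which is perfect or has trivial centre;
\item\label{it:Cstar} a separable unital $C^*$-algebra.
\end{enumerate}
Then the automorphism group of the Boolean power
\[ \AB:=\{f\colon 2^\omega\to A \st f \text{ is continuous}\} \]
has automatic continuity and the small index property. In case~\eqref{it:simple} the same holds for the filtered power $(\AB)^x_e:=\{f\in\AB\st f(x)=e\}$, where $x\in 2^\omega$ and $\{e\}$ is a subalgebra of $\AA$.
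\end{thm}

\begin{thm}\label{thm:Q}
The homeomorphism group of the Hilbert cube $Q=[0,1]^\omega$, and more generally of any compact $Q$-manifold, has automatic continuity and the small index property.
\end{thm}

Our starting point is the theorem of Mayr and Ru\v{s}kuc~\cite{MR:AG} that filtered Boolean powers of \emph{finite simple} Mal'cev algebras have ample generic automorphisms. They deduce automatic continuity for these groups; the small index property in the non-abelian case had been proved in~\cite{MR:FBP}. One of their aims was to find classical algebraic structures whose automorphism groups have such properties.

Theorem~\ref{thm:BP} shows that these properties come from the Boolean power construction and need neither finiteness nor simplicity. They hold even if they fail for $\Aut\AA$, as happens when $\AA$ is the algebraic closure of a finite field. In this generality they cannot be derived from ample generics (see Theorem~\ref{thm:AG}). The argument that replaces ample generics uses very little about the Cantor space, and this is how we arrive at Theorem~\ref{thm:Q}.

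\subsection{Outline of the proofs}
Let $G$ be one of the groups above, and let $W\subseteq G$ be the preimage of an identity neighbourhood under a homomorphism to a separable group. We must show that $W^k$ is an identity neighbourhood, for some $k$ independent of $W$.

Write $2^\omega=2^n\times Z$ with $Z=2^\omega$, or split off from $Q$ a square $Z$ formed by two distant coordinates. In both cases all of $\Homeo Z$ acts by elements close to the identity. We consider the subgroups $G_U$ of elements supported over a subset $U$ of $Z$, and proceed in three steps.
\begin{enumerate}
\item A diagonal argument gives a set $V\subseteq Z$ such that $W^8$ contains all commutators of small elements of $G_V$.
\item Every sufficiently small element supported over a suitable part of $V$ is a product of three such commutators.
\item Every small element of $G$ is a product of two small elements, each supported over one half of $Z$. Elements of $W^2$ move these halves into the part of $V$ just mentioned.
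\end{enumerate}
The main work is in the second step. Anderson's method~\cite{An:AS} of writing $g$ as a commutator repeats $g$ on infinitely many disjoint sets. Here the resulting product diverges, since the sets shrink only in the direction of $Z$. We first \emph{approximate} $g$ by a product of two commutators, then approximate the error, and so on. Placing the successive errors on disjoint sets gives a convergent product and an exact formula for $g$.

Section~\ref{sec:crit} carries out this argument for an abstract Polish group. Its hypotheses are checked for Boolean powers in Section~\ref{sec:BP} and for $Q$-manifolds in Section~\ref{sec:Q}. Section~\ref{sec:AG} is about ample generics, and Section~\ref{sec:open} describes what we leave open.

\subsection{Notation}
We use the following conventions.
\begin{itemize}
\item $\N:=\{1,2,\dots\}$, and countable sets may be finite.
\item $[a,b]:=aba^{-1}b^{-1}$ for elements $a,b$ of a group.
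\item A homeomorphism is \emph{supported in} $U$ if it fixes all points outside $U$.
\item Countable algebras carry the discrete metric, $C^*$-algebras the norm metric, and their Boolean powers the supremum metric.
\item Automorphism groups have the topology of pointwise convergence, and homeomorphism groups that of uniform convergence. All of them are Polish.
\end{itemize}

\subsection{Automatic continuity}
Kechris and Rosendal~\cite{KR:TAG} derived automatic continuity and the small index property from ample generics. For $\Homeo 2^\omega$ the small index property is due to Truss~\cite{Tr:IPG}, automatic continuity to Rosendal and Solecki~\cite{RS:AC}, and ample generics to Kwiatkowska~\cite{Kw:GHC}. Automatic continuity is also known for
\begin{itemize}
\item homeomorphism groups of compact surfaces, by Rosendal~\cite{Ro:AC};
\item homeomorphism groups of compact manifolds of any finite dimension, by Mann~\cite{Ma:AC};
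\item homeomorphism groups of stable Stone spaces, by Bestvina, Domat and Rafi~\cite{BDR};
\item the isometry group of the Urysohn space, by Sabok~\cite{Sa:AC}.
\end{itemize}
Steps (1) and (3) above follow the scheme of~\cite{RS:AC,Ro:AC,Ma:AC}, whose diagonal argument goes back to Dixon, Neumann and Thomas~\cite{DNT}. For manifolds, one factors a homeomorphism into pieces supported in disjoint unions of small balls. The number of pieces grows with the dimension, so that proof does not apply to $Q$. We use just two pieces, whose supports are not small. We know of no earlier proof of Theorem~\ref{thm:Q}.

\subsection{Mal'cev algebras and ample generics}
An algebra is \emph{Mal'cev} if it has a term $m$ with $m(x,x,y)=m(y,x,x)=y$. Groups, loops, rings and Lie algebras are examples. It is \emph{non-abelian} if the commutator of the total congruence with itself is not the equality; see~\cite{FM:CTC} for commutator theory.

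A Polish group $G$ has \emph{ample generics} if, for each $m\in\N$, simultaneous conjugation has a comeagre orbit on $G^m$. For Boolean powers of infinite algebras this property does depend on $\Aut\AA$.

\begin{thm}\label{thm:AG}
Let $\AA$ be a countable simple non-abelian Mal'cev algebra.
\begin{enumerate}
\item\label{it:AG1} Suppose that, for every $r\in\N$, the tuples generating a relatively compact subgroup are dense in $(\Aut\AA)^r$. Then $\Aut\AB$ has ample generics.
\item\label{it:AG2} If $\AA$ is finitely generated, then $\Aut\AB$ has ample generics if and only if $\Aut\AA$ is locally finite.
\end{enumerate}
\end{thm}

For finite $\AA$ this is contained in~\cite[Theorem 1.1]{MR:AG}. Part~\eqref{it:AG1} also covers the finitary alternating group, Hall's universal group and all locally finite fields. By part~\eqref{it:AG2}, the Boolean power of an infinite finitely generated simple group never has ample generic automorphisms.

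\subsection{Consequences}
A Polish group with automatic continuity has only one Polish group topology, and all its actions by isometries on separable metric spaces are continuous. This now applies to the groups in Theorems~\ref{thm:BP} and~\ref{thm:Q}. Among them, $\Homeo Q$ contains a copy of every Polish group~\cite{Us:UTG}. Applying Theorem~\ref{thm:BP}\eqref{it:Cstar} to commutative $C^*$-algebras gives the following.

\begin{cor}
For every compact metrisable space $Y$, the group $\Homeo(Y\times 2^\omega)$ has automatic continuity and the small index property.
\end{cor}

\section{A criterion for automatic continuity}\label{sec:crit}

In this section $G$ is a Polish group with a compatible left-invariant metric $d$, and $\|g\|:=d(g,1)$. Thus $\|gh\|\le\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$.

The metric $d(g,h)+d(g^{-1},h^{-1})$ is complete. Hence, if $x_0,x_1,\dots$ commute pairwise and $\sum\|x_k\|<\infty$, then $\prod x_k$ converges and has norm at most $\sum\|x_k\|$. When the $k$th factors are taken from a subgroup $H_k$, and different $H_k$ commute, such products multiply factor by factor.

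\subsection{Large sets}
Call $W\subseteq G$ \emph{large} if it is
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} the preimage of a symmetric open identity neighbourhood under a homomorphism to a separable topological group, or
\item\label{it:b} a subgroup of index less than $2^{\aleph_0}$.
\end{enumerate}
To prove that $G$ has automatic continuity and the small index property, it suffices to find $k$ such that $W^k$ is an identity neighbourhood for every large $W$.

In case~\ref{it:a}, countably many left translates of $W$ cover $G$ (see the proof of~\cite[Proposition 2]{RS:AC}). So $\overline W$ has non-empty interior by Baire's theorem. In case~\ref{it:b}, the homogeneous Polish space $G/\overline W$ has fewer than $2^{\aleph_0}$ points, so it is discrete and $\overline W$ is open. In both cases
\begin{equation}\label{eq:dense}
\overline{W^2}\text{ is an identity neighbourhood.}
\end{equation}

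\subsection{Cells}
Let $Z$ be the Cantor space or a closed $2$-dimensional disc. A \emph{cell} of the Cantor space is a non-empty proper clopen subset. A \emph{cell} of the disc is one of the two components left after deleting an arc that meets the boundary exactly in its two end points. Cells are open in $Z$, and they have the following properties.
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $\Homeo Z$ is transitive on cells, and $Z$ is a union of two cells.
\item\label{Z2} Every cell contains the closures of a sequence of pairwise disjoint cells whose diameters tend to $0$.
\item\label{Z3} For every cell $V$ there are $t\in\Homeo Z$ supported in $V$ and a cell $U\subseteq V$ such that $U,tU,t^2U,\dots$ are pairwise disjoint and their diameters tend to $0$.
\end{enumerate}
These are clear for the Cantor space. For the disc, transitivity follows from the Schoenflies theorem. To see~\ref{Z3} we may therefore take $Z=[-2,2]\times[0,2]$ and $V=(-1,1)\times[0,1)$. Put $t(z):=|z|_\infty\, z$ for $z\in V$, and $U:=(\frac14,\frac12)\times[0,\frac14)$. Note that this $t$ is isotopic to the identity.

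\subsection{Localisations}
A \emph{localisation} of $G$ over $Z$ consists of a continuous homomorphism $\Homeo Z\to G$, which we suppress in the notation, and a closed subgroup $G_U$ for each cell $U$, such that the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $U\subseteq V$, then $G_U\le G_V$. If $U\cap V=\emptyset$, then $G_U$ and $G_V$ commute.
\item\label{L2} For $t\in\Homeo Z$ we have $tG_Ut^{-1}=G_{tU}$, and $t\in G_U$ if $t$ is supported in $U$.
\item\label{L3} Every cell $U$ contains cells $U_0\subseteq U_1\subseteq\cdots$ with the following property. For all $k\geq0$ and every identity neighbourhood $O$, each element of $G_{U_k}$ sufficiently close to $1$ is a limit of elements of $G_{U_{k+1}}$ of the form
\[ [a,b][a',b'] \quad\text{with } a,b,a',b'\in G_U\cap O. \]
\end{enumerate}

Fix a localisation for the next three statements. We begin by turning the approximations in~\ref{L3} into an equation.

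\begin{lemma}\label{la:tele}
For every cell $V$ there are $t\in\Homeo Z$ supported in $V$ and a cell $U_0\subseteq V$ with the following property. For each $\eps>0$, every $g\in G_{U_0}$ sufficiently close to $1$ can be written as
\[ g=[c,t][a,b][a',b'] \]
with $a,b,a',b',c\in G_V$ of norm less than $\eps$.
\end{lemma}

\begin{proof}
Take $t$ and $U$ from~\ref{Z3}, and $U_0,U_1,\ldots\subseteq U$ from~\ref{L3}. Write $x^{(k)}:=t^kxt^{-k}$. The groups $G_U^{(k)}=G_{t^kU}$ for $k\geq 0$ lie in $G_V$ and commute pairwise. Let
\[ O_k:=\{x\in G\st \|x^{(k)}\|,\,\|x^{(k+1)}\|<2^{-k-2}\eps\}. \]
Choose an identity neighbourhood $O_k'\subseteq O_k$ such that the conclusion of~\ref{L3} for $k$ and $O_k$ holds for all elements of $G_{U_k}\cap O_k'$.

Let $g\in G_{U_0}\cap O_0'$ and put $r_0:=g$. Given $r_k\in G_{U_k}\cap O'_k$, a close enough approximation from~\ref{L3} yields
\begin{equation}\label{eq:rk}
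r_k=[a_k,b_k][a_k',b_k']\,r_{k+1}
\end{equation}
with $a_k,b_k,a_k',b_k'\in G_U\cap O_k$ and $r_{k+1}\in G_{U_{k+1}}\cap O'_{k+1}$. Define
\[ c:=\prod_{k\geq0}r_k^{(k)},\qquad a:=\prod_{k\geq0}a_k^{(k+1)}, \]
and define $b,a',b'$ in the same way as $a$. These products converge to elements of $G_V$ of norm less than $\eps$. Multiplying factor by factor and using~\eqref{eq:rk}, we get
\[ [c,t]=g\prod_{k\geq0}(r_{k+1}r_k^{-1})^{(k+1)},\qquad
[a,b][a',b']=\prod_{k\geq0}(r_kr_{k+1}^{-1})^{(k+1)}. \]
The product of these two elements is $g$.
\end{proof}

\begin{lemma}\label{la:diag}
Let $W$ be large and $U$ a cell. There are a cell $V\subseteq U$ and $\eps>0$ such that
\begin{enumerate}
\item every $t\in\Homeo Z$ supported in $V$ satisfies $\|t\|<\eps$;
\item for every $x\in G_V$ with $\|x\|<\eps$ there is $\tilde x\in W^2\cap G_U$ such that $x^{-1}\tilde x$ centralises $G_V$.
\end{enumerate}
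\end{lemma}

\begin{proof}
By~\ref{Z2} and the continuity of $\Homeo Z\to G$, there are pairwise disjoint cells $V_i\subseteq U$ for $i\in\N$ such that homeomorphisms supported in $V_i$ have norm less than $2^{-i}$. Let $B_i:=\{x\in G_{V_i}\st\|x\|<2^{-i}\}$, and let $C_i$ be the centraliser of $G_{V_i}$ in $G_U$. For any choice of $x_j\in B_j$, the product $\prod_jx_j$ converges and lies in $x_iC_i$ for every $i$. We need an index $i$ such that $xC_i$ meets $W^2$ for all $x\in B_i$.

\textbf{Case \ref{it:a}.} Write $G=\bigcup_{i\in\N}g_iW$. If for each $i$ there were $x_i\in B_i$ with $x_iC_i\cap g_iW=\emptyset$, then $\prod_jx_j$ would lie in no $g_iW$. So there is $i$ such that $xC_i$ meets $g_iW$ for all $x\in B_i$, including $x=1$. Given $x\in B_i$, take $y,y'\in C_i$ with $y,xy'\in g_iW$. Then $y^{-1}xy'=xy^{-1}y'$ lies in $xC_i\cap W^2$.

\textbf{Case \ref{it:b}.} Suppose that for each $i$ there is $x_i\in B_i$ with $x_iC_i\cap W=\emptyset$. For $I\subseteq\N$ put $x_I:=\prod_{i\in I}x_i$. If $i\in I\setminus J$, then $x_J^{-1}x_I\in x_iC_i$. Hence the cosets $x_IW$ are pairwise distinct, which contradicts the bound on the index.
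\end{proof}

\begin{prop}\label{pr:local}
For every large $W$ there is a cell $U_0$ such that $W^{24}$ contains an identity neighbourhood of $G_{U_0}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{la:diag} to any cell to get $V'$ and $\eps'$. Apply it again to $V'$ to get $V\subseteq V'$ and $\eps$. Let $x,y\in G_V$ with $\|x\|<\eps'$ and $\|y\|<\eps$. There are $\tilde x\in W^2$ and $\tilde y\in W^2\cap G_{V'}$ such that $x^{-1}\tilde x$ centralises $G_{V'}$ and $y^{-1}\tilde y$ centralises $G_V$. Therefore
\[ [x,y]=[x,\tilde y]=[\tilde x,\tilde y]\in W^8. \]
Now use Lemma~\ref{la:tele} for $V$ and $\min(\eps,\eps')$. The element $t$ there has norm less than $\eps$, so each of the three commutators lies in $W^8$.
\end{proof}

\begin{thm}\label{thm:crit}
Suppose that every identity neighbourhood of $G$ contains the image of $\Homeo Z$ for some localisation which also satisfies the following.
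\begin{enumerate}[label=\textup{(L\arabic*)},start=4]
\item\label{L4} There are cells $U,U'$ such that $(G_U\cap O)(G_{U'}\cap O)$ is an identity neighbourhood whenever $O$ is one.
\item\label{L5} If $U,V$ are cells with $\overline U\subseteq V$, then $gG_Ug^{-1}\le G_V$ for all $g\in G$ sufficiently close to $1$.
\end{enumerate}
Then $G$ has automatic continuity and the small index property.
\end{thm}

\begin{proof}
Let $W$ be large. By~\eqref{eq:dense} we can choose the localisation so that the image of $\Homeo Z$ lies in $\overline{W^2}$. Take $U_0$ from Proposition~\ref{pr:local} and $U,U'$ from~\ref{L4}.

By~\ref{Z1} and~\ref{Z2} there is $t\in\Homeo Z$ with $\overline{tU}\subseteq U_0$. By~\ref{L2} and~\ref{L5}, any $w\in W^2$ close enough to $t$ satisfies $wG_Uw^{-1}\le G_{U_0}$. Hence $W^{28}$ contains an identity neighbourhood of $G_U$. The same holds for $G_{U'}$, and so $W^{56}$ is an identity neighbourhood of $G$.
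\end{proof}

\section{Boolean powers}\label{sec:BP}

Let $\AA$ be any countable algebra or any separable $C^*$-algebra. Put $X:=2^\omega$, $\DD:=\AA^X$ and $G:=\Aut\DD$. The group $G$ acts by isometries of the supremum metric $\rho$ on $\DD$. A homeomorphism $h$ of $X$ acts on $\DD$ by $f\mapsto fh^{-1}$.

\subsection{Approximation by commutators}
The following lemma holds because $\DD$ is isomorphic to its own Boolean power, by isomorphisms that approximate the diagonal embedding.

\begin{lemma}\label{la:approx}
Let $F\subseteq D$ be finite, let $\eps>0$, and let
\[ O:=\{g\in G\st \rho(gf,f)<\eps\text{ for all }f\in F\}. \]
Every $g\in O$ is a limit of elements $[a,b][a',b']$ with $a,b,a',b'\in O$.
\end{lemma}

\begin{proof}
We first work in $\Aut\DD^X$. For a clopen $V\subseteq X$, let $g_V$ be the automorphism of $\DD^X$ that applies $g$ to the values at points of $V$ and leaves the other values unchanged. Partition $X$ into non-empty clopens $X_0,X_1$. Choose a non-empty clopen $V\subsetneq X_1$ and $h\in\Homeo X$ with $hV=V\cup X_0$. Then $[h,g_V]=g_{hV}g_V^{-1}=g_{X_0}$. Treating $X_1$ likewise, we obtain
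\begin{equation}\label{eq:gX}
g_X=[h,g_V][h',g_{V'}].
\end{equation}

For $n\in\N$ choose a homeomorphism $(p_n,q_n)\colon X\to X\times X$ such that $p_n$ preserves the first $n$ coordinates. It induces an isometric isomorphism
\[ \Theta_n\colon\DD^X\to\DD,\qquad (\Theta_n\varphi)(x):=\varphi(q_n(x))(p_n(x)). \]
Let $\hat f\in\DD^X$ be the constant function with value $f\in D$. Then $\Theta_n\hat f=fp_n$, which tends to $f$ as $n\to\infty$. For $\alpha\in\Aut\DD^X$ put $\alpha_n:=\Theta_n\alpha\Theta_n^{-1}\in G$. Since all these maps are isometries,
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}\rho(\alpha_nf_1,f_2)=\rho(\alpha\hat f_1,\hat f_2)\quad\text{for all }f_1,f_2\in D.
\end{equation}
In particular $(g_X)_n\to g$. Each of $h,h',g_V,g_{V'}$ moves $\hat f$ by less than $\eps$ for $f\in F$. So by~\eqref{eq:lim} their images in $G$ lie in $O$ for large $n$. The lemma now follows from~\eqref{eq:gX}.
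\end{proof}

Fix $n$ and write $X=2^n\times Z$ with $Z=2^\omega$. Let $\Homeo Z$ act on the second factor. For a cell $U$ of $Z$ we have
\begin{equation}\label{eq:dec}
\DD=\AA^{2^n\times U}\times\AA^{2^n\times(Z\setminus U)}.
\end{equation}
Let $G_U$ consist of the automorphisms of the first factor, extended by the identity on the second. Then $G_UG_{Z\setminus U}$ is the group of automorphisms that preserve both projection kernels in~\eqref{eq:dec}. As a topological group it is $G_U\times G_{Z\setminus U}$.

\begin{lemma}\label{la:BPloc}
These data form a localisation of $G$. Any given identity neighbourhood contains the image of $\Homeo Z$ once $n$ is large enough.
\end{lemma}

\begin{proof}
Conditions~\ref{L1} and~\ref{L2} are clear. The continuity of $\Homeo Z\to G$ and the last assertion hold because the elements of $\DD$ are uniformly continuous. Since $2^n\times U$ is homeomorphic to $X$, the topological groups $G_U$ and $G$ are isomorphic. So Lemma~\ref{la:approx} gives~\ref{L3} with $U_k:=U$ for all $k$.
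\end{proof}

For a clopen $Y\subseteq X$, let $\eta_Y$ denote the kernel of the restriction map $\DD\to\AA^Y$.

\begin{thm}\label{thm:open}
Suppose that the stabiliser of $\eta_Y$ is open in $G$ for every clopen $Y\subseteq X$. Then $G$ has automatic continuity and the small index property.
\end{thm}

\begin{proof}
For every cell $U$, the subgroup $G_U\times G_{Z\setminus U}$ is open and normalises $G_U$. This gives~\ref{L4} and~\ref{L5}. Apply Lemma~\ref{la:BPloc} and Theorem~\ref{thm:crit}.
\end{proof}

\subsection{Simple algebras}
For finite $\AA$ the next lemma is in~\cite{MR:FBP}. We check that finiteness is not needed.

\begin{lemma}\label{la:simple}
Let $\AA$ be a countable simple non-abelian Mal'cev algebra. Let either $\DD:=\AA^X$ and $X^\circ:=X$, or $\DD:=(\AA^X)^x_e$ and $X^\circ:=X\setminus\{x\}$. Let $H$ be the group of homeomorphisms of $X$ that preserve $X^\circ$.
\begin{enumerate}
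\item\label{it:s1} The congruence of $\DD$ generated by $(f_1,f_2)$ is the kernel of the restriction to $\{y\in X\st f_1(y)=f_2(y)\}$.
\item\label{it:s2} As a topological group, $\Aut\DD=K\rtimes H$, where $K$ consists of the automorphisms that act by an automorphism of $\AA$ at each point of $X^\circ$.
\item\label{it:s3} If $\DD=\AA^X$, then $K$ is the group $C(X,\Aut\AA)$ of continuous maps from $X$ to $\Aut\AA$, with the compact-open topology.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:s1} The congruence lattice of a finite power $\AA^k$ is modular. Its top is the join of the atoms $\alpha_1,\dots,\alpha_k$, where $\alpha_i$ relates tuples that agree outside coordinate $i$. Hence every congruence is a join of atoms. Any other atom $\alpha$ would meet each $\alpha_i$ trivially, and so would be central by additivity of the commutator. But some projection maps $\alpha$ onto the total congruence of $\AA$, which would make $\AA$ abelian. So all congruences of $\AA^k$ are product congruences. The claim follows, because any finitely many elements of $\DD$ are constant on the blocks of one clopen partition, and the functions in $\DD$ with this property form a finite power of $\AA$.

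\eqref{it:s2} By~\eqref{it:s1}, the principal congruences form a lattice isomorphic to that of the compact open subsets of $X^\circ$. By Stone duality every automorphism induces a homeomorphism of $X^\circ$, that is, an element of $H$. This defines a retraction onto $H$ with closed kernel. An automorphism lies in the kernel exactly when it preserves the relation $f_1(y)=f_2(y)$ for each $y\in X^\circ$, that is, when it lies in $K$. The multiplication map $K\rtimes H\to\Aut\DD$ is a continuous bijective homomorphism of Polish groups, hence a homeomorphism.

\eqref{it:s3} If $\kappa\in K$ acts by $\kappa_y$ at $y$, then $y\mapsto\kappa_y(a)$ is the image under $\kappa$ of the constant function $a$, so it is continuous. Conversely, every element of $C(X,\Aut\AA)$ acts on $\DD$. The topologies agree by the same argument as in~\eqref{it:s2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BP}]
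For the unfiltered powers we verify the hypothesis of Theorem~\ref{thm:open}. Let $Y\subseteq X$ be clopen.

In case~\eqref{it:ring}, let $1_Y$ be the function equal to $1$ on $Y$ and to $0$ elsewhere. Then $\eta_Y$ is the kernel of $f\mapsto f1_Y$, respectively of $f\mapsto f\wedge1_Y$. So it is preserved by every automorphism fixing $1_Y$. The same argument works in case~\eqref{it:Cstar}, where the stabiliser of $1_Y$ is open because distinct central projections are at distance $1$.

In case~\eqref{it:simple}, the congruence $\eta_Y$ is principal by Lemma~\ref{la:simple}.

In case~\eqref{it:group}, let $S$ be a finite generating set. For $a\in A$ let $a_Y$ be equal to $a$ on $Y$ and to $1$ elsewhere. If $\AA$ has trivial centre, then the normal subgroup corresponding to $\eta_Y$ is the centraliser of $\{s_Y\st s\in S\}$. If $\AA$ is perfect, it is the normal closure of $\{s_{X\setminus Y}\st s\in S\}$. Indeed, $[s_{X\setminus Y},a_V]=[s,a]_V$ for all clopen $V\subseteq X\setminus Y$, and the elements $[s,a]$ generate $\AA$ as a normal subgroup.

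It remains to treat $\DD=(\AA^X)^x_e$ in case~\eqref{it:simple}. Let $\EE$ be the countable algebra of sequences in $\AA$ that are eventually equal to $e$. A homeomorphism from $X\setminus\{x\}$ to $\N\times X$ identifies $\DD$ with $\EE^X$. So Lemma~\ref{la:BPloc}, applied to $\EE$, provides localisations of $\Aut\DD=K\rtimes H$. For each of them the image of $\Homeo Z$ lies in $H$, and $K\le G_U\times G_{Z\setminus U}$ for every cell $U$.

Let $W$ be large. The group $H$ has automatic continuity and the small index property by~\cite[Corollary 1.5]{MR:AG}, so $W$ contains an identity neighbourhood of $H$. We may therefore assume that $W$ contains the image of $\Homeo Z$. By Proposition~\ref{pr:local} and~\ref{Z1}, the set $W^{26}$ contains an identity neighbourhood of $G_U$ for every cell $U$. Hence $W^{52}$ contains one of $K$, and $W^{53}$ contains one of $\Aut\DD$.
\end{proof}

\section{Hilbert cube manifolds}\label{sec:Q}

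Let $M$ be a compact $Q$-manifold, that is, a compact metric space locally homeomorphic to open subsets of $Q$. Put $G:=\Homeo M$. Call $g\in G$ \emph{$\delta$-small} if it moves every point by less than $\delta$.

\subsection{Deformation of homeomorphisms}
Fathi and Visetti~\cite{FV:DOE} extended the deformation theorem for open embeddings of \v{C}ernavski\u{\i}, Edwards--Kirby~\cite{EK:DSI} and Siebenmann~\cite{Si:DH} to $Q$-manifolds. We need it only for restrictions of global homeomorphisms, in the following form.

\begin{thm}[\cite{FV:DOE}]\label{thm:FV}
Let $A,A',B\subseteq M$ be closed, with $A'$ a neighbourhood of $A$. Let $P\supseteq B$ be open and $\delta>0$. If $g\in G$ fixes $A'$ pointwise and is sufficiently close to $1$, then there is a path $(g_s)_{s\in[0,1]}$ of $\delta$-small homeomorphisms such that $g_0=g$, each $g_s$ agrees with $g$ on $A\cup(M\setminus P)$, and $g_1$ fixes $B$ pointwise.
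\end{thm}

As in finite dimensions~\cite{EK:DSI}, this has the following consequence.

\begin{lemma}\label{la:frag}
Let $P_1,P_2\subseteq M$ be open, let $C\subseteq P_1\cup P_2$ be compact, and let $\delta>0$. Every $g\in G$ that is supported in $C$ and sufficiently close to $1$ is a product $f_1f_2$, where $f_i$ is joined to $1$ by a path of $\delta$-small homeomorphisms supported in $P_i$.
\end{lemma}

\begin{proof}
Choose an open $N\supseteq C$ with $\overline N\subseteq P_1\cup P_2$. Let $A:=M\setminus N$, and let $A'$ be a closed neighbourhood of $A$ disjoint from $C$. Let $B\subseteq P_2$ be a compact neighbourhood of $\overline N\setminus P_1$. Theorem~\ref{thm:FV} with $P:=P_2$ gives a path $(g_s)$, which stays as close to $1$ as we wish if $g$ is close enough to $1$. Put $f_1:=g_1$ and $f_2:=g_1^{-1}g$. The path $(g_s^{-1}g)$ joins $1$ to $f_2$ and is supported in $P_2$.

The map $f_1$ fixes the closed neighbourhood $A\cup B$ of $M\setminus P_1$ pointwise. Apply Theorem~\ref{thm:FV} to $f_1$, with these two sets in the roles of $A'$ and $A$, and with $M$ in the roles of $B$ and $P$. This gives the required path from $f_1$ to $1$.
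\end{proof}

\subsection{Localisations over a disc}
By Anderson and Schori~\cite{AS:FIM}, the spaces $M$ and $M\times Q$ are homeomorphic. So we may write
\[ M=M_0\times Z_1\times Z_2\times\cdots, \]
where each $Z_n$ is a closed disc of diameter $2^{-n}$, and use the maximum of the coordinate metrics. Let $\pi_n\colon M\to Z_n$ be the projection.

Fix $n$ and let $\Homeo Z_n$ act on the factor $Z_n$. For a cell $U$ of $Z_n$, let $G_U$ be the group of homeomorphisms supported in $\pi_n^{-1}(U)$.

\begin{lemma}\label{la:Qloc}
These data form a localisation of $G$ over $Z_n$.
\end{lemma}

\begin{proof}
Only~\ref{L3} needs an argument. Given a cell $U$, choose cells $U_k\subseteq U$ with $\overline{U_k}\subseteq U_{k+1}$ for $k\geq0$. Fix $k$ and $\delta>0$, and let $O$ be the set of $\delta$-small homeomorphisms.

Take $m>n$ with $2^{-m}<\delta$, and cover $Z_m$ by cells $V_1,V_2$. For $i=1,2$ put
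\[ P_i:=\pi_n^{-1}(U_{k+1})\cap\pi_m^{-1}(V_i). \]
By~\ref{Z1} and the construction for~\ref{Z3}, there is a path $(\tau_{i,s})_{s\in[0,1]}$ in $\Homeo Z_m$, starting at $1$, such that the sets $\tau_{i,1}^jV_i$ for $j\geq0$ are pairwise disjoint with diameters tending to $0$. Let $\lambda\colon Z_n\to[0,1]$ be continuous, equal to $1$ on $\overline{U_{k+1}}$ and to $0$ outside $U$. Let $t_i\in G$ replace the coordinate $z_m$ of a point by $\tau_{i,\lambda(z_n)}(z_m)$ and preserve its other coordinates. Then
\begin{itemize}
\item $t_i\in G_U\cap O$;
\item the sets $t_i^jP_i$ for $j\geq0$ are pairwise disjoint and lie in $\pi_n^{-1}(U_{k+1})$;
\item the restrictions of the maps $t_i^j$ for $j\geq 0$ to $P_i$ are uniformly equicontinuous, because the diameters of the $\tau_{i,1}^jV_i$ tend to $0$.
\end{itemize}

Let $g\in G_{U_k}$ be close enough to $1$ for Lemma~\ref{la:frag} to apply with $C:=\pi_n^{-1}(\overline{U_k})$, and write $g=f_1f_2$ accordingly. It suffices to show that $f_i$ is a limit of commutators $[a,t_i]\in G_{U_{k+1}}$ with $a\in G_U\cap O$.

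Fix $i$ and write $t:=t_i$. Subdivide the path from $f_i$ to $1$ by points $f_i=u_0,u_1,\dots,u_\ell=1$, and put
\[ a:=\prod_{j=0}^{\ell-1}t^ju_jt^{-j}\in G_{U_{k+1}}. \]
The factors have disjoint supports. Each of them is $\delta$-small, since $u_j$ is $\delta$-small, $t$ changes only the coordinate in $Z_m$, and $Z_m$ has diameter less than $\delta$. Hence $a\in O$. Moreover,
\[ [a,t]=f_i\prod_{j=1}^{\ell}t^j(u_ju_{j-1}^{-1})t^{-j}\in G_{U_{k+1}}. \]
As the mesh of the subdivision tends to $0$, the maps $u_ju_{j-1}^{-1}$ tend to $1$ uniformly in $j$. They are supported in $P_i$, so by equicontinuity the same is true of their conjugates by $t^j$. These conjugates have disjoint supports, and thus their product tends to $1$. Therefore $[a,t]\to f_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
The image of $\Homeo Z_n$ moves points by at most $2^{-n}$, so it lies in a given identity neighbourhood for large $n$. For cells $U,U'$ covering $Z_n$, Lemma~\ref{la:frag} with $C:=M$, $P_1:=\pi_n^{-1}(U)$ and $P_2:=\pi_n^{-1}(U')$ gives~\ref{L4}. If $\overline U\subseteq V$, then every $g$ close to $1$ maps the compact set $\pi_n^{-1}(\overline U)$ into the open set $\pi_n^{-1}(V)$, which gives~\ref{L5}. Now apply Lemma~\ref{la:Qloc} and Theorem~\ref{thm:crit}.
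\end{proof}

\section{Ample generics}\label{sec:AG}

Let $\AA$ be a countable simple non-abelian Mal'cev algebra. Put $X:=2^\omega$, $L:=\Aut\AA$, $K:=C(X,L)$ and $H:=\Homeo X$. By Lemma~\ref{la:simple} we have $G:=\Aut\AA^X=K\rtimes H$.

As in~\cite[Section 6]{MR:AG}, the idea is that generic tuples of $H$ stay generic in $G$. For $\hh=(h_1,\dots,h_m)\in H^m$ and $u\in K$ we have $u^{-1}\hh u=\partial_\hh(u)\,\hh$, where $\partial_\hh(u)\in K^m$ has components
\[ y\mapsto u(y)^{-1}u(h_i^{-1}y). \]
Fix a countable base $\mathcal V$ of open subgroups of $L$ at the identity, with $L\in\mathcal V$.

\begin{lemma}\label{la:cob}
Under the hypothesis of Theorem~\ref{thm:AG}\eqref{it:AG1}, comeagre many $\hh\in H^m$ have the property that $\partial_\hh(C(X,V))$ is dense in $C(X,V)^m$ for all $V\in\mathcal V$.
\end{lemma}

\begin{proof}
Fix $V\in\mathcal V$ and a non-empty open $\Omega\subseteq C(X,V)^m$. The set of $\hh$ for which $\partial_\hh(C(X,V))$ meets $\Omega$ is open. By Baire's theorem it is enough to show that it is dense.

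Locally constant maps are dense in $C(X,V)$. So by the hypothesis, $\Omega$ contains a tuple $(c_1,\dots,c_m)$ of locally constant maps with values in a compact subgroup $C\le V$. As $C$ is profinite, it has an open normal subgroup $C_0$ such that every tuple in $C(X,C)^m$ congruent to $(c_1,\dots,c_m)$ modulo $C_0$ lies in $\Omega$. Let $T:=C/C_0$.

Let $\hh\in H^m$ and let $\mathcal P$ be a clopen partition of $X$. Define homeomorphisms $\tilde h_i$ of $X\times T$ by
\[ \tilde h_i^{-1}(y,q):=(h_i^{-1}y,\ q\,c_i(y)). \]
Choose a clopen partition $\mathcal P'$ refining $\mathcal P$ and all $h_i\mathcal P$, on whose blocks the $c_i$ are constant. Choose a homeomorphism $\psi\colon X\times T\to X$ with $\psi(b\times T)=b$ for all $b\in\mathcal P'$. Then $h_i':=\psi\tilde h_i\psi^{-1}$ satisfies $h'_ib=h_ib$ for all $b\in\mathcal P$.

Let $u(\psi(y,q))$ be a fixed representative of $q$ in $C$. Then $u\in C(X,V)$, and $\partial_{\hh'}(u)$ is congruent to $(c_1,\dots,c_m)$ modulo $C_0$. So it lies in $\Omega$. Since $\mathcal P$ was arbitrary, this proves density.
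\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AG}]
\eqref{it:AG1} The open subgroups $C(X,V)$ for $V\in\mathcal V$ form a base at the identity of $K$. If $\hh$ is as in Lemma~\ref{la:cob}, its orbit under each of them is somewhere dense in $K^m\hh$. By~\cite[Proposition 3.2]{KR:TAG}, this implies that the $K$-orbit of $\hh$ is non-meagre in $K^m\hh$. This orbit is also dense, so it is comeagre there.

By Kwiatkowska's theorem~\cite{Kw:GHC}, comeagre many $\hh\in H^m$ lie in a single $H$-orbit. The $G$-orbit containing them has the Baire property, and it is comeagre in $K^m\hh$ for comeagre many $\hh$. By the Kuratowski--Ulam theorem it is comeagre in $G^m$.

\eqref{it:AG2} If $L$ is locally finite, then~\eqref{it:AG1} applies. Conversely, assume that $G^2$ has a dense orbit, and let $g_0,\dots,g_{r-1}\in L$. Since $\AA$ is finitely generated, $L$ and $K$ are discrete and $H$ is open in $G$.

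Partition $X$ into non-empty clopens $b_j$ for $j\in\Z/r\Z$, and let $\kappa\in K$ take the value $g_j$ on $b_j$. The pairs $(\kappa h_1,h_2)$ with $h_1,h_2\in H$, $h_1b_j=b_j$ and $h_2b_j=b_{j+1}$ for all $j$ form a non-empty open set. So one of them is conjugate into $H^2$, and it generates a subgroup $\Gamma\le u^{-1}Hu$ for some $u\in K$. The $K$-components of the elements of $\Gamma$ then take their values in the finite set $u(X)^{-1}u(X)$.

On the other hand, the element $h_2^{-j}(\kappa h_1)h_2^{j}$ of $\Gamma$ has an $H$-component that preserves $b_0$, and a $K$-component equal to $g_j$ on $b_0$. Thus every element of $\langle g_0,\dots,g_{r-1}\rangle$ occurs among these values, and this subgroup is finite.
\end{proof}

\section{Open questions}\label{sec:open}

We have not proved Theorem~\ref{thm:BP} for all countable algebras. Lemma~\ref{la:BPloc} and Proposition~\ref{pr:local} apply to all of them. The difficulty is that automorphisms close to the identity need not preserve direct decompositions, as abelian groups show. Does $\Aut\AB$ have automatic continuity for every countable algebra $\AA$, or at least for every countable group?

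Some restriction on the Stone space is necessary. For $n\in\N$ let $Y_n$ be obtained by identifying the last point of the ordinal space $\omega^n+1$ with a point of $2^\omega$. Let $Y$ be the one-point compactification of the disjoint union of two copies of each $Y_n$. For each $n$, exactly two points of the perfect kernel of $Y$ are limits of points of Cantor--Bendixson rank $n-1$ but not of rank $n$. The action on these pairs is a homomorphism from $\Homeo Y$ onto $(\Z/2\Z)^\N$ with a continuous section. Hence $\Homeo Y$, which is the automorphism group of the ring $\mathbb F_2^{\,Y}$ of continuous functions, has a non-open subgroup of index $2$. Which second countable Stone spaces can replace $2^\omega$ in Theorem~\ref{thm:BP}?

Finally, Theorem~\ref{thm:AG} does not determine when $\Aut\AB$ has ample generics if $\AA$ is simple but not finitely generated. Our method also does not decide whether $\Homeo Q$ has a comeagre conjugacy class.

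\end{document}
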